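\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bX}{{\mathbf{X}}}
\newcommand{\Aut}{{\operatorname{Aut}}}
\newcommand{\End}{{\operatorname{End}}}
\newcommand{\Hom}{{\operatorname{Hom}}}
\newcommand{\Ind}{{\operatorname{Ind}}}
\newcommand{\St}{{\operatorname{St}}}
\newcommand{\Sym}{{\operatorname{Sym}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\GaL}{{\operatorname{\Gamma L}}}
\newcommand{\PGL}{{\operatorname{PGL}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\PSL}{{\operatorname{L}}}
\newcommand{\GU}{{\operatorname{GU}}}
\newcommand{\SU}{{\operatorname{SU}}}
\newcommand{\PSU}{{\operatorname{U}}}
\newcommand{\Sp}{{\operatorname{Sp}}}
\newcommand{\PSp}{{\operatorname{S}}}
\newcommand{\GO}{{\operatorname{GO}}}
\newcommand{\SO}{{\operatorname{SO}}}
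\newcommand{\OO}{{\operatorname{O}}}
\newcommand{\tw}[1]{{}^#1\!}
\let\eps=\epsilon
\let\la=\lambda

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\newtheorem{corA}[thmA]{Corollary}

\begin{document}

\title[Permutation modules in defining characteristic]
{Projective indecomposable permutation modules in defining characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the finite simple groups of Lie type for which the projective
cover of the trivial module in defining characteristic is a permutation module.
Together with work of Malle and Robinson and of M\"uller, this settles the
question for all finite simple groups and all primes.
\end{abstract}

\maketitle

\section{Introduction}   \label{sec:intro}

Let $k$ be an algebraically closed field of characteristic $p>0$, and write
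$\Phi_{1_G}$ for the projective cover of the trivial $kG$-module of a finite
group $G$. Following Malle and Robinson \cite{MR}, we say that $G$ has
\emph{property $(I_p)$ with respect to $H\le G$} if
$\Phi_{1_G}\cong\Ind_H^G(k)$. For instance, a $p$-solvable group has this
property with respect to a Hall $p'$-subgroup. As $(I_p)$ passes to composition
factors, the basic problem is to find the simple groups which have it.

Malle and Robinson solved this problem with two exceptions. The first, $J_4$
with $p=11$, has since been shown by M\"uller \cite{Mu} not to be an example.
The second consists of the groups of Lie type in characteristic~$p$. Here
\cite{MR} treats $\PSL_2(q)$, $\PSU_3(q)$ and the exceptional groups of untwisted
rank at most~4, and suggests that no further examples exist. All other classical
groups, and the types $E_6$, $\tw2E_6$, $E_7$ and $E_8$, remained open. We
confirm this expectation in full.

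\begin{thmA}   \label{thm:main}
 A finite simple group $G$ of Lie type in characteristic~$p$ has property
 $(I_p)$ if and only if $(G,p)$ occurs in Table~$\ref{tab:main}$.
\end{thmA}

\begin{table}[htb]
\caption{Induced 1-PIMs in defining characteristic}   \label{tab:main}
$\begin{array}{cccc}
 G& p& H& \dim\Phi_{1_G}\\
\hline
 \PSL_2(2^f),\ f\ge2& 2& C_{2^f+1}& 2^f(2^f-1)\\
 \PSL_3(2)& 2& 7{:}3& 8\\
 \PSU_4(2)& 2& 3^3{:}3& 320\\
 \Sp_4(2)'\cong\fA_6& 2& 3^2& 40\\
 G_2(2)'\cong\PSU_3(3)& 2& 3^{1+2}& 224\\
 \PSp_4(3)& 3& 2^4{:}D_{10}& 162\\
 {}^2G_2(3)'\cong\PSL_2(8)& 3& 2^3{:}7& 9\\
 \PSL_2(5)& 5& \fA_4& 5\\
 \PSL_2(7)& 7& \fS_4& 7\\
 \PSL_2(11)& 11& \fA_5& 11\\
\end{array}$
\end{table}

Here $D_{10}$ is dihedral of order~10, and we count $\Sp_4(2)'$, $G_2(2)'$,
${}^2G_2(3)'$ and $\tw2F_4(2)'$ as groups of Lie type. All the examples in
Table~\ref{tab:main} can be found in \cite{MR}, some under another name. What is
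new is that there are no others. Combined with \cite{MR} and \cite{Mu}, this
removes both exceptions from \cite[Thm~1]{MR}:

\begin{corA}   \label{cor:all}
 Let $G$ be a non-Abelian finite simple group and $p$ a prime dividing $|G|$.
 Then $G$ has property $(I_p)$ if and only if $(G,p)$ is in
 Table~$\ref{tab:main}$, or is one of the alternating, sporadic or
 cross-characteristic examples of \cite[Sections~3--5]{MR} other than
 $(J_4,11)$.
\end{corA}

By Frobenius reciprocity, Theorem~\ref{thm:main} can also be read as follows: if
$(G,p)$ is not in Table~\ref{tab:main}, then every $p'$-subgroup of $G$ fixes a
non-zero vector in some non-trivial simple $kG$-module.

We take two ideas from \cite{MR}: induction over the overgroups of $H$, and an
estimate with the Steinberg character. As noted there, that estimate alone is
too weak for classical groups, and we add two tools. First, $(I_p)$ prescribes
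the number of $H$-invariants in small tensor powers of the natural module, which
usually forces $H$ to be primitive. This is in the spirit of Larsen's
alternative, see Guralnick and Tiep \cite{GT}. Secondly, the quotient
$|G|/\dim\Phi_{1_G}$, a renormalisation of the invariant studied by Malle and
Weigel \cite{MW}, is monotone in $G$. So products of copies of $\SL_2(q)$ give
lower bounds for $|H|$ which primitive groups cannot meet. We rely on the
classification of finite simple groups through the results we quote, but make
no machine computations of our own.

Section~\ref{sec:prelim} sets up the induction. The classical groups are treated
in Sections~\ref{sec:nat}--\ref{sec:even}, and the exceptional ones in
Section~\ref{sec:exc}.

\section{General considerations}   \label{sec:prelim}

For a finite group $X$ we put $r(X):=|X|/\dim\Phi_{1_X}$.

\begin{lem}   \label{lem:r}
 Let $X$ be a finite group.
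 \begin{enumerate}[\rm(a)]
  \item We have $r(Y)\le r(X)\le|X|_{p'}$ for all $Y\le X$. A $p'$-subgroup $H$
   satisfies $|H|\le r(X)$, with equality if and only if $X$ has $(I_p)$ with
   respect to $H$.
  \item If $N\unlhd X$ then $r(X)=r(N)\,r(X/N)$.
  \item Let $X$ have $(I_p)$ with respect to $H$. If $H\le Y\le X$ and
   $N\unlhd Y$, then $Y$, $N$ and $Y/N$ have $(I_p)$ with respect to $H$,
   $H\cap N$ and $HN/N$. Moreover, for every $kX$-module $M$, $\dim M^H$ is the
   number of trivial composition factors of $M$.
  \item If $q=p^f$ then $r(\SL_2(q))=(q^2-1)/(2^f-1)$.
 \end{enumerate}
\end{lem}

\begin{proof}
The module $\Phi_{1_X}$ is a summand of $\Ind_Y^X(\Phi_{1_Y})$, and its dimension
is divisible by $|X|_p$. This gives~(a). Part~(b) is due to Willems
\cite[Lemma~2.6]{Wi}. The first claim in~(c) is \cite[Lemmas~2.4 and~2.5]{MR},
and the second holds as $M^H\cong\Hom_{kX}(\Phi_{1_X},M)$. For~(d) see
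\cite[Hauptsatz~9.4]{Bu}.
\end{proof}

We will use the following results of Malle and Robinson.

\begin{prop}   \label{prop:MR}
 \begin{enumerate}[\rm(a)]
  \item The groups in Table~$\ref{tab:main}$ have $(I_p)$ as indicated.
   Theorem~$\ref{thm:main}$ holds for $\PSL_2(q)$, $\PSU_3(q)$, and the types
   $\tw2B_2$, ${}^2G_2$, $G_2$, $\tw3D_4$, $\tw2F_4$ and $F_4$.
  \item Let $t\ge\max\{5,p\}$. If $\fA_t$ has $(I_p)$, then $t=p$ or $(t,p)$ is
   one of $(5,2)$, $(5,3)$, $(6,2)$, $(6,5)$, $(7,5)$, $(8,5)$. For $p=5$ we have
   $r(\fS_8)=2688$.
  \item Among the groups $\Sp_{2m}(2)$ and $\Omega_{2m}^\pm(2)$ with $m\ge3$,
   only $\Omega_6^-(2)\cong\PSp_4(3)$ has $(I_3)$. Neither $Fi_{22}$ nor
   $\Omega_7(3)$ has $(I_2)$.
 \end{enumerate}
\end{prop}

\begin{proof}
For (a) see Theorem~3.1, Propositions~5.3, 5.7, 5.11, 5.13 and Lemmas~6.2--6.7
of \cite{MR}. For (b) and (c) see Theorems~3.1, 4.1, 5.15, 5.17 and~5.20 there.
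\end{proof}

\emph{For the rest of the paper, $\bar G$ is a counter-example to
Theorem~$\ref{thm:main}$ of minimal order, having $(I_p)$ with respect to
$\bar H$.} Thus $|\bar H|=r(\bar G)$, and $\bar G$ is classical or of type
$E_6$, $\tw2E_6$, $E_7$ or $E_8$. Write $\bar G=G/Z$, where $G=O^{p'}(\bG^F)$ and
$Z=Z(G)$, for a simple algebraic group $\bG$ over $k$ with a Frobenius map $F$
defining an $\FF_q$-structure, $q=p^f$. As $Z$ is a $p'$-group, $G$ has $(I_p)$
with respect to the full preimage $H$ of $\bar H$.

\begin{lem}   \label{lem:ind}
 Let $\bX<\bG$ be a proper $F$-stable connected reductive subgroup normalised by
 $H$. Let $\bX_1$ be a simple component of $\bX$, with $F$-orbit of length~$j$.
 \begin{enumerate}[\rm(a)]
  \item If $p$ is odd, then $j=1$ and $\bX_1^F$ is of type $A_1(q)$ with
   $q\in\{3,5,7,11\}$, or of type $B_2(3)$.
  \item If $p=2$, then $\bX_1$ is of type $A_1$, or $q=2$, $j=1$ and $\bX_1^F$
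   is of type $A_2(2)$, $\tw2A_2(2)$, $\tw2A_3(2)$, $B_2(2)$ or $G_2(2)$.
 \end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:r}(c), the composition factors of $O^{p'}(\bX^F)H$ have
$(I_p)$. So if $\bX_1^{F^j}$ is not solvable, its non-Abelian composition factor
is in Table~\ref{tab:main}, by minimality of $\bar G$.
\end{proof}

For a semisimple element $h$, let $e(h)$ be the number of positive roots of $\bG$
minus that of $C_\bG^\circ(h)$. If $\bG=\SL_n$ and the eigenvalues of $h$ have
multiplicities $m_i$, then $e(h)=\sum_{i<j}m_im_j$. The Steinberg character
satisfies $\St(h)=\pm q^{-e(h)}\St(1)$, and the sign is $+$ exactly when the
$\FF_q$-ranks of $\bG$ and $C_\bG^\circ(h)$ have the same parity
\cite[Prop.~3.4.10]{GM}. We call $h$ \emph{negative} if $\St(h)<0$. The next
lemma is the argument of \cite[Prop.~6.1]{MR}, keeping track of signs.

\begin{lem}   \label{lem:St}
 The sum $\Sigma$ of $q^{-e(h)}$ over the negative $h\in\bar H$ is at least~$1$.
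 In particular, $|\bar H|>q^m$ if $e(h)\ge m$ for all negative $h\in\bar H$.
\end{lem}

\begin{proof}
The Steinberg module is simple and non-trivial, so
$\sum_{h\in\bar H}\St(h)=0$ by Lemma~\ref{lem:r}(c).
\end{proof}

\section{The natural module of a classical group}   \label{sec:nat}

In Sections~\ref{sec:nat}--\ref{sec:even}, $\bar G$ is classical. We take
$\bG=\SL(V)$, $\Sp(V)$ or $\SO(V)$ with $V=k^n$, and write $\SL_n^\eps(q)$ for
$\SL_n(q)$ if $\eps=1$ and for $\SU_n(q)$ if $\eps=-1$. For odd $p$ we regard
$\PSL_4^\eps(q)$ as an orthogonal group of dimension~6. So we have one of:
\begin{itemize}
\item $G=\SL_n^\eps(q)$, with $n\ge3$, $(n,\eps)\ne(3,-1)$, and $n\ne4$ if $p$ is
 odd;
\item $G=\Sp_n(q)$, with $n\ge4$;
\item $G$ is orthogonal, with $n\ge6$ if $p$ is odd, and $n\ge8$ even if $p=2$.
\end{itemize}
Since $H$ is a $p'$-group, its modules are semisimple and lift to characteristic
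zero, and the simple ones have dimension prime to~$p$. Put $\delta:=1$ if $p|n$
and $\delta:=0$ otherwise.

\begin{lem}   \label{lem:tensor}
 \begin{enumerate}[\rm(a)]
  \item If $p$ is odd or $G=\SL_n^\eps(q)$, then $\dim\End_H(V)=1+\delta$.
   Otherwise $V^H=0$ and $\dim(\Lambda^2V)^H\le2$.
  \item Let $p$ be odd and $G=\SL_n^\eps(q)$. Then
   $\dim\End_H(\Sym^2V)=1+\delta$ unless $p|(n+1)$, and
   $\dim\End_H(\Lambda^2V)=1+\delta$ unless $p|(n-1)$.
  \item Let $p$ be odd and $G$ orthogonal. Then $(\Lambda^4V)^H=0$, and
   $\dim(\Sym^2\Lambda^2V)^H=1+\delta$ unless $p|(n-1)$. If $p\ge5$, then
   $\dim(\Sym^4V)^H=1+\delta$ unless $p|(n+2)$.
 \end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:r}(c) we have to count trivial composition factors. For
$V\otimes V^*$, $\Sym^2V$ and $\Lambda^2V$ these are well known (see \cite{Lu}).
In the situation of~(c), $\Lambda^4V$ has none, as it is simple, or the sum of
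two simple modules of dimension~35 \cite[II.8.21]{Ja}. Let $\Delta(\la)$ be the
Weyl module of highest weight $\la$, written in the usual orthonormal
coordinates. In the Grothendieck group we have, for (b) and (c) respectively,
\begin{align*}
 \Sym^2V\otimes(\Sym^2V)^*&=V\otimes V^*+\Delta(2,0,\ldots,0,-2),\\
 \Lambda^2V\otimes(\Lambda^2V)^*&=V\otimes V^*+\Delta(1,1,0,\ldots,0,-1,-1),\\[3pt]
 \Sym^2\Lambda^2V&=\Sym^2V+\Lambda^4V+\Delta(2,2,0,\ldots,0),\\
 \Sym^4V&=\Sym^2V+\Delta(4,0,\ldots,0),
\end{align*}
where the second Weyl module is absent for $n=3$. For these four weights,
$(\la,\la+2\rho)$ equals $4(n+1)$, $4(n-1)$, $4(n-1)$ and $4(n+2)$. By the
linkage principle \cite[II.6.13]{Ja}, the simple module $L(0)$ occurs in
$\Delta(\la)$ only if $p$ divides this number. Under our assumptions on $p$, any
dominant weight $0\ne\mu\le\la$ is $p$-restricted, or is three times a
fundamental weight of $\SL_3$. So $L(\mu)$ is a non-trivial simple $kG$-module.
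\end{proof}

\begin{lem}   \label{lem:Hering}
 Assume that $\bar G=\PSL_m(p)$, or that $\bar G=\PSp_m(p)$ with $p$ odd. Then
 the preimage of $\bar H$ in $\SL_m(p)$ is transitive on
 $\FF_p^m\setminus\{0\}$. It is conjugate into $\GaL_1(p^m)$ unless $p^m=3^4$.
\end{lem}

\begin{proof}
Filter the functions $\FF_p^m\to k$ by degree. The quotients are the truncated
symmetric powers of degrees $0,\ldots,m(p-1)$. The first and last are trivial.
The others are non-trivial and simple for $\SL_m(p)$. They stay simple for
$\Sp_m(p)$, except that the middle one splits into two non-trivial simple
modules (\cite{ZS}, see also \cite[\S4]{CSX}). By Lemma~\ref{lem:r}(c) there are
thus just two orbits on $\FF_p^m$. By Hering's theorem
\cite[Appendix~1]{Li}, a $p'$-subgroup of $\GL_m(p)$, $m\ge3$, which is
transitive on non-zero vectors lies in $\GaL_1(p^m)$ unless $p^m=3^4$.
\end{proof}

\begin{lem}   \label{lem:five}
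 Let $G=\SL_5^\eps(q)$ with $p\le3$. Put $K=C_5$ if $p=2$, and $K=5{:}4$ if
 $p=3$. Then $H$ is not contained in $\GL_1^\eps(q)\wr K$.
\end{lem}

\begin{proof}
Suppose it is. Elements with only two eigenvalues are not negative, as their
centralisers have the same $\FF_q$-rank as $\bG$. Elements of $H$ with
multiplicities $(3,1,1)$, for which $e(h)=7$, are diagonal, and modulo scalars
there are at most $10q(q-1)$ of them. Elements inducing a $5$-cycle have
$e(h)=10$, and all other negative elements have $e(h)\ge8$. Hence
$$\Sigma\le10(q-1)q^{-6}+(q+1)^4\big((|K|-4)q^{-8}+4q^{-10}\big)<1,$$
contrary to Lemma~\ref{lem:St}.
\end{proof}

If $N\unlhd H$, then both $H$ and $F$ permute the homogeneous components of $N$
on $V$, and the two actions commute. So if $V$ is irreducible for $H$, all
$F$-orbits on these components have the same length.

We call $H$ \emph{quasi-primitive} if $V$ is irreducible for $H$ and homogeneous
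for each of its normal subgroups. We recall the standard structure of such
groups (see \cite{Co} and \cite[\S4.6]{KL}). Abelian normal subgroups are
central, so $H$ is neither nilpotent nor metacyclic. By a \emph{factor} of $H$ we
mean a component of $H$, or a non-central subgroup $O_s(H)$ for a prime $s$.
Distinct factors commute, and $\bar H$ acts faithfully on their product. Each
factor $E$ spans a full matrix algebra $A_E\subseteq\End(V)$ of some degree
$d_E$, and $\prod_E d_E$ divides $n$. In particular, an irreducible factor is the
only factor.

A factor $E=O_s(H)$ is the central product of its centre with an extra-special
group $s^{1+2m}$, and $d_E=s^m$. If $s$ is odd, then $G=\SL_n^\eps(q)$ and
$s|(q-\eps)$. If $O_s(H)$ is the only factor, then $\bar H$ embeds into
$s^{2m}.\Sp_{2m}(s)$.

Finally, $\bX_E:=(A_E\cap\bG)^\circ$ is a group $\SL_d$, $\Sp_d$ or $\SO_d$ with
$d=d_E$, spanning $A_E$. (The case $\SO_2$ cannot occur, since $E$ is not
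dihedral.) It is $F$-stable, as $F$ fixes $E$. The group $H$ normalises
$\prod_E\bX_E$, and $\bar H$ acts faithfully on it. If the factors are reducible,
then this product is proper in $\bG$, so Lemma~\ref{lem:ind} applies to it.

\section{Classical groups in odd characteristic}   \label{sec:odd}

Here $p$ is odd. We put $a:=r(\SL_2(q))=(q^2-1)/(2^f-1)$. Then $a\ge p^2-1$, and
$a\ge(p^4-1)/3$ if $f\ge2$.

\begin{lem}   \label{lem:lower}
 \begin{enumerate}[\rm(a)]
  \item For all $m\ge3$,
   $$r(\PSL_m^\eps(q))\ge a^{\lfloor m/2\rfloor}(q-\eps)^{\lceil m/2\rceil-1}\,
     r(\fS_{\lfloor m/2\rfloor})/\gcd(m,q-\eps).$$
  \item If $G$ is symplectic, or orthogonal of plus type with $4|n$, then
   $r(\bar G)\ge a^{n/2}$.
  \item If $n\ge7$, then $r(\bar G)\ge a^{(n-1)/2}$.
 \end{enumerate}
\end{lem}

\begin{proof}
We use Lemma~\ref{lem:r}, noting that $r(\fS_j)\ge2$ for $j\ge2$. For (a) take
the subgroup $\GL_2^\eps(q)\wr\fS_{\lfloor m/2\rfloor}$ of $\GL_m^\eps(q)$,
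multiplied by $\GL_1^\eps(q)$ if $m$ is odd. This also gives (c) for linear and
unitary groups. In $\Sp_n(q)$ take $\SL_2(q)\wr\fS_{n/2}$.

For orthogonal groups write $n=4j+m$, with $m=0$ in case~(b) and $1\le m\le4$
otherwise. The subgroup $(\GO_4^+(q)\wr\fS_j)\times\GO_m(q)$ of $\GO_n(q)$ shows
that
$$r(\bar G)\ge(2a^2)^j\,r(\fS_j)\,r(\GO_m(q))/(4|Z|).$$
For $m=1,2,3$ the value of $r(\GO_m(q))$ is $2$, $2(q\pm1)$, $2a$. For $m=4$ we
have minus type, and the value is $2(q^4-1)/(4^f-1)>2a^{3/2}$. Now $Z=1$ for
$m=1,3,4$, while $j\ge2$ for $m=0,2$. As $2(q-1)>\sqrt a$, the claims follow.
\end{proof}

We first show, for each family, that $H$ is quasi-primitive.

\subsection{The linear and unitary groups}

\begin{prop}   \label{prop:SL}
 If $G=\SL_n^\eps(q)$, then $H$ is quasi-primitive.
\end{prop}

\begin{proof}
If $p|n$, then $V$ is reducible, so $\Sym^2V$ has at least three summands. This
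contradicts Lemma~\ref{lem:tensor}(b). Hence $\delta=0$ and $V$ is irreducible.

Suppose that a normal subgroup of $H$ has homogeneous components
$V_1,\ldots,V_t$ with $t\ge2$. Then $\bigoplus\Sym^2V_i$ is a proper submodule of
$\Sym^2V$, so $p|(n+1)$. Thus $n\ge5$, and $\Lambda^2V$ is irreducible. This
forces the $V_i$ to be lines, with $H$ transitive on unordered pairs of them.
Such a group has trivial centraliser in $\fS_n$, so $F$ fixes each $V_i$. Hence
$H\le M:=G\cap(\GL_1^\eps(q)\wr\fS_n)$, and $\fA_n$ has $(I_p)$. By
Proposition~\ref{prop:MR}(b), $n=p-1$ or $(n,p)=(5,3)$. The second case is
excluded by Lemma~\ref{lem:five}. In the first case
$a/(q-\eps)\ge(q-1)/(2^f-1)\ge p-1=n$, and therefore
$$r(G)\ge(q-\eps)^{n/2-1}a^{n/2}(n/2)!>(q-\eps)^{n-1}n!=|M|\ge|H|.$$
This is a contradiction.
\end{proof}

\subsection{The symplectic groups}

\begin{prop}   \label{prop:Sp}
 If $G=\Sp_n(q)$, then $f\ge2$ and $H$ is quasi-primitive.
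\end{prop}

\begin{proof}
Let $q=p$. As $\bar G\ne\PSp_4(3)$, Lemma~\ref{lem:Hering} shows that $H$ has an
element of order at least $(p^n-1)/n$. But this exceeds $(p+1)^{n/2}$, and so the
order of any maximal torus of $G$. Hence $f\ge2$.

Suppose that $H$ is not quasi-primitive. Since $\dim\End_H(V)\le2$, some normal
subgroup of $H$, possibly $H$ itself, has several homogeneous components. Their
common stabiliser in $\bG$ is a proper $F$-stable connected reductive subgroup of
maximal rank. By Lemma~\ref{lem:ind} it is a maximal torus. Then $H$ normalises
the group $(\SL_2)^{n/2}$ generated by the corresponding long root subgroups,
contrary to Lemma~\ref{lem:ind}.
\end{proof}

\subsection{The orthogonal groups}

\begin{prop}   \label{prop:SO}
 If $G$ is orthogonal, then $H$ is quasi-primitive.
\end{prop}

\begin{proof}
We will use that if $\Lambda^2V$ is the orthogonal sum of $c$ non-zero
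$H$-submodules, then $\dim(\Sym^2\Lambda^2V)^H\ge c$.

Assume first that $V$ is reducible. Then $p|n$, and $V=V_1\oplus V_2$ with the
$V_i$ irreducible and non-isomorphic. Their dimensions are prime to $p$, hence
different, so $V=V_1\perp V_2$. By Lemma~\ref{lem:tensor}(c) one of the summands
$\Lambda^2V_1$, $\Lambda^2V_2$, $V_1\otimes V_2$ of $\Lambda^2V$ vanishes, say
$\dim V_2=1$. Lemma~\ref{lem:ind} for $\SO(V_1)$ now gives $n=6$ and $q=3$. The
normal subgroup $H\cap\Omega_5(3)$ of $H$ has order~160, so by \cite{Atlas} it is
the monomial group $2^4{:}D_{10}$. Thus, up to sign, the elements of $H$ lie in
the group $H_0=2^4{:}(5{:}4)$ of signed permutation matrices of determinant~1 on
$V_1$, acting trivially on $V_2$. In $H_0$ we have $e(h)=4$ for the 35
involutions, $e(h)=5$ for the 20 elements with a double eigenvalue of order~4,
and $e(h)=6$ for the other 264 non-trivial elements. So $\Sigma\le639/729$,
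contrary to Lemma~\ref{lem:St}.

Hence $V$ is irreducible and $\delta=0$. Suppose that a normal subgroup has
several homogeneous components. They are either non-degenerate and mutually
orthogonal, or totally singular and arranged in dual pairs. If there is just one
such pair, then $H$ fixes a non-degenerate $\omega\in\Lambda^2V$ up to sign, and
so fixes $\omega\wedge\omega\ne0$. This contradicts Lemma~\ref{lem:tensor}(c).
After adding up dual pairs we thus obtain
$$V=V_1\perp\cdots\perp V_t,\qquad t\ge2,\quad m:=\dim V_i,$$
permuted by $F$, and transitively by $H$.

\smallskip\noindent\emph{Case $p\ge5$.}
Let $Q_i$ be the quadratic form on $V_i$. The invariants $\sum Q_i^2$ and
$(\sum Q_i)^2$ are linearly independent, so $p|(n+2)$. Then $p\nmid(n-1)$, so
$\Lambda^2V$ has no proper orthogonal decomposition. Hence $m=1$ and $H$ is
transitive on pairs of the $V_i$. As in Proposition~\ref{prop:SL}, $F$ fixes each
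$V_i$, so $H\le\GO_1(q)\wr\fS_n$ and $\fA_n$ has $(I_p)$. Thus $n=p-2$ or
$(n,p)=(8,5)$. In the first case, pairing $i$ with $p-i$ gives
$$|\bar H|\le\prod_{i=2}^{p-2}2i<(p^2-1)^{(n-1)/2}.$$
In the second case $G$ is of plus type and $|\bar H|\le2^6r(\fS_8)<24^4$. Both
contradict Lemma~\ref{lem:lower}.

\smallskip\noindent\emph{Case $p=3$.}
Here $n\ge7$. If $n$ is even, then $e(h)\ge n-2$ for all non-central semisimple
$h$, so $|\bar H|>q^{n-2}$ by Lemma~\ref{lem:St}.

If $F$ is transitive on the $V_i$, then $m\le2$ by Lemma~\ref{lem:ind}. For $m=1$
we get $|H|\le2n<8^{(n-1)/2}$, contrary to Lemma~\ref{lem:lower}. For $m=2$ we
get $|H|\le n(q^{n/2}+1)\le q^{n-2}$, which is also impossible.

Otherwise, summing over $F$-orbits, $H$ permutes transitively the summands of an
orthogonal decomposition $U_1\perp\cdots\perp U_c$ of the natural
$\FF_qG$-module, with $c\ge2$. Choose one with $c$ maximal. As $\fA_c$ has
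$(I_3)$ we have $c\le5$, so $u:=\dim U_i\ge2$. Also $u\ne3$, as $\delta=0$. By
Lemma~\ref{lem:ind}, either $u=2$, or $q=3$ and $\GO(U_1)$ is $\GO_4^+(3)$ or
$\GO_5(3)$. If $q=3$, the stabiliser of $U_1$ in $H$ induces on it a 2-group, or
a group normalising $2^4{:}D_{10}$. In either case it permutes the lines of an
orthogonal basis of $U_1$, contrary to the choice of $c$. So $q\ge9$ and $u=2$.
Now $\Lambda^2V$ decomposes, so $3|(n-1)$, which forces $n=10$. But then
$|H|\le2^4(q+1)^5\cdot20\le q^8$, a final contradiction.
\end{proof}

\subsection{Quasi-primitive subgroups}

We need a bound for simple $p'$-groups.

\begin{lem}   \label{lem:simple}
 Let $T$ be a non-Abelian simple $p'$-group with an irreducible projective
 complex representation of degree $n\ge3$.
 \begin{enumerate}[\rm(a)]
  \item If $n\le8$, then $p\ge5$ and $T$ is as in Table~$\ref{tab:small}$. Unless
   $T=\OO_8^+(2)$, the order $|\Aut(T)|$ is at most the entry given there.
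  \item If $n\ge9$, then $|\Aut(T)|<(p^2-1)^{(n-1)/2}$.
 \end{enumerate}
\end{lem}

\begin{table}[htb]
\caption{Projective representations of degree at most 8}   \label{tab:small}
{\small$\begin{array}{c|l|rrr}
 n& T& p=5& p=7& p\ge11\\
\hline
 3& \fA_5,\fA_6,\PSL_2(7)& 336& 1440& 1440\\
 4& \fA_5,\fA_6,\fA_7,\PSL_2(7),\PSU_4(2)& 336& 51840& 51840\\
 5& \fA_5,\fA_6,\PSL_2(11),\PSU_4(2)& -& 51840& 51840\\
 6& \fA_5,\fA_6,\fA_7,\PSL_2(7),\PSL_2(11),\PSL_2(13),& 12096& 51840& 26127360\\
  & \PSL_3(4),\PSU_3(3),\PSU_4(2),\PSU_4(3),J_2\\
 7& \fA_8,\PSL_2(7),\PSL_2(8),\PSL_2(13),\PSU_3(3),\PSp_6(2)& 12096& -& 1451520\\
 8& \fA_6,\fA_8,\fA_9,\PSL_2(7),\PSL_2(8),\PSL_2(17),& 4896& 4896& 1451520\\
  & \PSL_3(4),\PSp_6(2),\OO_8^+(2)\\
\end{array}$}
\end{table}

\begin{proof}
Part (a) is read off from the tables of Hiss and Malle \cite{HM}. For (b), let
$d$ be the least degree of a non-trivial projective complex representation of
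$T$. If $p=3$, then $T=\tw2B_2(s)$ and $d\ge(s-1)\sqrt{s/2}\ge14$, whence
$|\Aut(T)|<8^{(d-1)/2}$. So let $p\ge5$.

If $d\le8$, the claim follows from Table~\ref{tab:small}, since the next degree
of $\OO_8^+(2)$ after 8 is~28. If $T=\fA_t$ with $t\ge8$, then $p>t$ and
$n\ge t-1$, and we use $t!<t^{t-2}$. If $T=Suz$, then $d=12$, $p\ge17$ and
$|\Aut(T)|<288^{11/2}$.

All other groups satisfy $|\Aut(T)|<48^{(d-1)/2}$, and even
$|\Aut(T)|<24^{(d-1)/2}$ if $5\nmid|T|$. For $d\le250$ this is seen from
\cite{HM}, the closest cases being $\PSU_5(2)$, $\PSp_6(3)$ and $Co_1$ with
$d=10,13,24$. For $d>250$ the Landazuri--Seitz bounds \cite[Tab.~5.3.A]{KL} and
\cite{Atlas} give the much stronger estimate
$\log_2|\Aut(T)|\le2(\log_2d+2)^2$.
\end{proof}

\begin{thm}   \label{thm:odd}
 The group $\bar G$ is not a classical group in odd characteristic.
\end{thm}

\begin{proof}
By Propositions~\ref{prop:SL}--\ref{prop:SO}, $H$ is quasi-primitive. In
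particular $p\nmid n$, so $\bar G\ne\PSL_4(3)$. As $H$ is not metacyclic,
Lemma~\ref{lem:Hering} and Proposition~\ref{prop:Sp} show that $f\ge2$ whenever
$\bar G$ is linear (including $\PSL_4(q)$) or symplectic. In each of the
following three cases we show that $|\bar H|<r(\bar G)$, using
Lemma~\ref{lem:lower} throughout.

\smallskip\noindent\emph{Case 1: the factors of $H$ are reducible.}
By Lemma~\ref{lem:ind}, $q\in\{3,5,7,11\}$ and all $d_E\le5$. So $\bar G$ is
neither linear nor symplectic, and $n\ge6$ is composite. If $q=3$, then $O_2(H)$
is the only possible factor. Then $n\ge8$ and
$|\bar H|\le2^4|\Sp_4(2)|_{3'}=1280<8^{7/2}$.

If $q\ge5$, then $\prod\bX_E$ is a product of $c$ groups of type $A_1$, each
$F$-stable, with $2^c\le n$. So $\bar H$ embeds into $\PGL_2(q)\wr\fS_c$, and
$|\bar H|\le a^c\,c!$. This is less than $a^{(n-1)/2}$ if $n\ge9$, or if $n=8$
and $c\le2$. If $n=8$ and $c=3$, then $V$ is a tensor product of three symplectic
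planes, so $G$ is unitary and $r(\bar G)>a^4>6a^3$. If $n=6$, then $c\le2$ and
$\bar G$ is $\PSU_4(q)$ or $\PSU_6(q)$, so $r(\bar G)>2a^2$.

\smallskip\noindent\emph{Case 2: $E=O_s(H)$ is irreducible, $n=s^m$.}
If $G$ is orthogonal or symplectic, then $s=2$, and $\bar H$ embeds into
$2^{2m}.\GO_{2m}^+(2)$ or $2^{2m}.\GO_{2m}^-(2)$ respectively. In the orthogonal
case $E$ is realised by signed permutation matrices, so $G$ is of plus type. Thus
$r(\bar G)\ge a^{n/2}$ in both cases. For $n=4$, $G$ is symplectic, and
$|\bar H|\le16|\fS_5|_{p'}<a^2$ as $f\ge2$.

Next let $p=3$, $s=2$ and $m\ge3$. Since $F$ fixes $E$ pointwise, it fixes
$N_\bG(E)$ pointwise modulo scalars, and so fixes its derived subgroup pointwise.
Hence $N_G(E)$ has a composition factor $\Sp_{2m}(2)$ or $\Omega_{2m}^\pm(2)$. By
Proposition~\ref{prop:MR}(c) this is $\Omega_6^-(2)$. So $n=8$, $G$ is not
orthogonal, and $|\bar H|\le2^6\cdot320$. But $r(\bar G)\ge26^4$ if $f\ge2$, and
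$r(\PSU_8(3))\ge8^4\cdot4^2\cdot8$.

Now let $G$ be orthogonal or symplectic, $p\ge5$ and $m\ge3$. For $n=8$ and $G$
orthogonal, $|\bar H|\le2^6r(\fS_8)$, which is less than $24^4$ for $p=5$ and
less than $48^4$ for $p\ge7$. For $n=8$ and $G$ symplectic,
$|\bar H|\le2^6\cdot51840<208^4\le a^4$. For $n=16$ we use
$2^8|\GO_8^\pm(2)|<24^8$, and for $m\ge5$ we use $2^{2m^2+m+1}<24^{n/2}$.

There remain the groups $\SL_n^\eps(q)$ with $(p,s)\ne(3,2)$. Here $a\ge24$ and
$q-\eps\ge6$. For $n=3$ we have $q\ge25$ and $|\bar H|\le216<a(q-1)/3$. For
$n\ge5$ we have $|\bar H|<n^{2m+3}$, while $r(\bar G)\ge48\cdot12^{n-3}$. This
suffices unless $n=8$, and there $p\ge5$ and $r(\bar G)\ge24^5\cdot6^2>8^9$.

\smallskip\noindent\emph{Case 3: a component $E$ is irreducible.}
Then $\bar H\le\Aut(T)$ for $T=E/Z(E)$. By Lemma~\ref{lem:simple} we may assume
that $n\le8$ and $p\ge5$. Note that for $f\ge2$ we have $a\ge208$, and $a\ge800$
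if $p\ge7$.

For $n=7,8$, the entries of Table~\ref{tab:small} are less than
$(p^2-1)^3\le r(\bar G)$. If $T=\OO_8^+(2)$, then $p\ge11$, $E$ is the derived
subgroup of the Weyl group $W(E_8)$, and $\bar H\le W(E_8)/\{\pm1\}$. If $G$ is
linear or unitary, then $|\bar H|\le2|T|<2a^4\le r(\bar G)$. Otherwise $G$ is
orthogonal of plus type, and $\bar H=T$ since reflections have determinant $-1$.
Then $|\bar H|=174182400<120^4\le r(\bar G)$.

Let $n\le6$ with $G$ not orthogonal. Then $r(\bar G)$ is at least $a(q-1)/3$,
$a^2$, $a^2$, $a^3$ for $n=3,4,5,6$. This exceeds the entry of
Table~\ref{tab:small} if $f\ge2$. If $f=1$, then $G$ is unitary, and we use the
bounds $2a^2(q+1)^2/\gcd(5,q+1)$ for $n=5$ and $6a^3(q+1)$ for $n=6$.

Finally let $\bar G=\PSL_4^\eps(q)$. Then $T\le\PGL_4(k)$, so $T$ occurs in the
row $n=4$ of the table, while $r(\bar G)\ge a^2(q-\eps)/2$. This suffices for
$f\ge2$. For $\PSU_4(p)$ the bound is $1728$ if $p=5$, $9216$ if $p=7$, and at
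least $86400$ otherwise. That leaves only $T=\PSU_4(2)$ in $\PSU_4(7)$, which is
impossible because $3^4\nmid|\PSU_4(7)|$.
\end{proof}

\section{Classical groups in characteristic two}   \label{sec:even}

Now $p=2$. So $H$ is solvable of odd order, and its simple modules have odd
dimension. We write $D=C_3\wr C_3\le\GU_1(2)\wr\fS_3$ for a Sylow 3-subgroup of
the solvable group $\GU_3(2)$ of order $2^3\cdot3^4$.

\subsection{The linear and unitary groups}

\begin{thm}   \label{thm:SL2}
 The group $\bar G$ is not linear or unitary in characteristic~$2$.
\end{thm}

\begin{proof}
Let $n$ be even. By Lemma~\ref{lem:tensor}(a), $V=V_1\oplus V_2$ with the $V_i$
irreducible and non-isomorphic. Lemma~\ref{lem:ind} gives $q=2$ and
$\dim V_i\in\{1,3\}$, with both $V_i$ fixed by $F$. By Lemma~\ref{lem:Hering},
$G$ is unitary. As $\bar G\ne\PSU_4(2)$, we have $G=\SU_6(2)$ and may assume
$H\le D\times D$. Thus $|\bar H|\le729$. A non-diagonal element of $H$ has at
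least three eigenvalues, and the determinant rules out diagonal elements with
multiplicities $(5,1)$ or $(4,2)$. So $e(h)\ge9$ for $1\ne h\in\bar H$. Moreover
$e(h)\ge11$ unless $h$ is diagonal (at most 80 elements), or non-diagonal on one
$V_i$ and scalar on the other (at most 36 elements). Hence
$\Sigma\le116/2^9+729/2^{11}<1$, contrary to Lemma~\ref{lem:St}.

So $n$ is odd and $V$ is irreducible. Suppose that a normal subgroup has several
homogeneous components, and that $F$ has $c$ orbits on them.

If $c=1$, the components are lines by Lemma~\ref{lem:ind}, and
$|\bar H|\le n(q^n-\eps)/(q-\eps)$. A non-central element of $H$ is either
diagonal, with eigenvalues permuted transitively by $\la\mapsto\la^{\eps q}$, or
it permutes the lines in cycles of equal length at least~3. So its eigenvalues
have multiplicity at most $n/3$, and $e(h)\ge n^2/3$. But
$n(q^n-\eps)/(q-\eps)\le q^{n^2/3}$ unless $(n,q)=(3,2)$, and
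$\bar G\ne\PSL_3(2)$. This contradicts Lemma~\ref{lem:St}.

If $c>1$, then $H\le\GL_u^\eps(q)\wr\fS_c$ with $n=uc$. By
Proposition~\ref{prop:MR}(b) we have $c\in\{3,5\}$, so $H$ induces $C_c$ on the
$c$ summands. By Lemma~\ref{lem:ind}, $u=1$ or $(u,q)=(3,2)$. In the second case
$G$ is unitary by Lemma~\ref{lem:Hering}, and by Hall's theorem $H$ is conjugate
into $D\wr C_c\le\GU_1(2)\wr\fS_n$. Then $\fA_9$ or $\fA_{15}$ has $(I_2)$, which
is false. So $n=c$. The case $n=5$ is excluded by Lemma~\ref{lem:five}. For $n=3$
we have $\eps=1$, negative elements have $e(h)=3$, and
$|\bar H|\le3(q-1)^2<q^3$, contrary to Lemma~\ref{lem:St}.

Thus $H$ is quasi-primitive, and its factors are of the form $O_s(H)$ with
$s|(q-\eps)$. If they are reducible, then Lemma~\ref{lem:ind} gives $q=2$, and
$O_3(H)$ is the only factor, with $d_E=3$. In this case, and also if $n=3$, the
group $\bar H$ embeds into $3^2.\Sp_2(3)$. So it is a 3-group and $H$ is
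nilpotent, which is impossible. Hence $n=s^m\ge5$ and
$$|\bar H|\le n^2|\Sp_{2m}(s)|_{2'}<n^{2m+3}.$$
The middle term is $375$ for $n=5$ and $32805$ for $n=9$. On the other hand, let
$P$ be a Sylow $s$-subgroup of $\fS_n$. The image in $\bar G$ of the monomial
group $C_{q-\eps}^{\,n-1}{:}P$ has odd order, at least $s^{n-1}|P|/n$. This number
is $625$ for $n=5$ and $59049$ for $n=9$, and it is at least $n^{2m+3}$ in all
other cases. So $|\bar H|<r(\bar G)$, a contradiction.
\end{proof}

\subsection{The symplectic and orthogonal groups}

\begin{thm}   \label{thm:Sp2}
 The group $\bar G$ is not symplectic or orthogonal in characteristic~$2$.
\end{thm}

\begin{proof}
Write $n=2l$. A group of odd order has no non-trivial self-dual simple module. As
$V^H=0$, we get $V=\bigoplus_i(U_i\oplus U_i^*)^{m_i}$ with the simple modules
$U_i$, $U_i^*$ pairwise non-isomorphic. By Lemma~\ref{lem:tensor}(a),
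$\sum m_i^2=\dim(\Lambda^2V)^H\le2$. So $H$ lies in the $F$-stable subgroup
$\prod\GL(U_i)$, which has at most two factors. By Lemma~\ref{lem:ind}, either
$l=2$, or $q=2$ and the dimensions of the $U_i$ are $(3)$, $(3,1)$ or $(3,3)$.

If $l=2$, then $G=\Sp_4(q)$ with $q\ge4$, and $H$ lies in a torus. So
$|H|\le(q+1)^2<q^3$, while $e(h)\ge3$ for $h\ne1$. This contradicts
Lemma~\ref{lem:St}.

Let $q=2$. Then $H$ acts on $U_i$ as a subgroup of $C_3$ if $\dim U_i=1$, and as
a subgroup of $7{:}3$ or $D$ if $\dim U_i=3$. Hence $|H|\le81$, $243$, $6561$ for
$l=3,4,6$. Put $\eta=0$ if $G$ is symplectic, and $\eta=1$ if $G$ is orthogonal,
in which case $l\ge4$. Non-trivial elements of $7{:}3$ and non-diagonal elements
of $D$ have three distinct eigenvalues. So at most $2l$ elements of $H$ have a
fixed space of codimension~2, and these have $e(h)=2l-1-\eta$. Likewise at most
$2^l$ elements have centraliser $\GL_l$, and these have $e(h)=l(l+1)/2-\eta l$.
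All other non-trivial elements satisfy $e(h)\ge4l-5-2\eta$. Thus
$$\Sigma\le\frac{2l}{2^{2l-1-\eta}}+\frac{2^l}{2^{l(l+1)/2-\eta l}}
  +\frac{|H|}{2^{4l-5-2\eta}}.$$
This is less than~1 in all five cases. The largest values are $121/128$ for
$\Sp_6(2)$ and $435/512$ for $\Omega_8^+(2)$. Again Lemma~\ref{lem:St} is
violated.
\end{proof}

\section{Groups of exceptional type}   \label{sec:exc}

We now take $\bG$ adjoint of type $E_l$, $l\in\{6,7,8\}$, with Weyl group $W$. So
$G=\bar G$ and $H=\bar H$. Put $m=20$, $27$, $56$ for $l=6$, $7$, $8$.

\begin{lem}   \label{lem:E}
 We have $|H|>q^m$.
\end{lem}

\begin{proof}
For $l=7$ and $l=8$, the proper subsystems with the most positive roots are $E_6$
and $E_7A_1$, so $e(h)\ge27$ and $e(h)\ge56$ for $h\ne1$. For $l=6$ we have
$e(h)\ge20$ unless $C_\bG^\circ(h)$ is a Levi subgroup of type $D_5$. As $W(D_5)$
is self-normalising in $W$, the $F$-stable subgroups of this kind form a single
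class under $\bG^F$. They have $\FF_q$-rank 6 in $E_6(q)$ and 4 in $\tw2E_6(q)$,
so such $h$ are not negative. Now apply Lemma~\ref{lem:St}.
\end{proof}

\begin{thm}   \label{thm:exc}
 The group $G$ is not of type $E_6$, $\tw2E_6$, $E_7$ or $E_8$.
\end{thm}

\begin{proof}
Let $M$ be a maximal subgroup of $G$ containing $H$. By the reduction theorem of
Borovik and Liebeck--Seitz (see \cite[Thm~2]{LS90} and \cite[Thm~8]{LS03}), one
of the following holds:
\begin{enumerate}
\item $M$ is parabolic, or normalises a proper $F$-stable connected reductive
 subgroup of maximal rank;
\item $M$ is $3^{3+3}.\SL_3(3)$ with $l=6$ and $p\ge5$, or one of
 $5^3.\SL_3(5)$, $2^{5+10}.\SL_5(2)$, $(\fA_5\times\fA_6).2^2$ with $l=8$;
\item $M$ is the normaliser of an $F$-stable semisimple subgroup of type
 \begin{itemize}
 \item $A_2G_2$, for $l=6$;
 \item $A_1A_1$ ($p\ge5$), $A_1G_2$ ($p\ge3$), $A_1F_4$, $G_2C_3$ or $D_4$, for
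  $l=7$;
 \item $A_1$ ($p\ge7$, with centraliser $\fS_5$), $A_1A_2$ ($p\ge5$),
  $A_1G_2G_2$ ($p\ge3$) or $G_2F_4$, for $l=8$;
 \end{itemize}
\item $M$ is almost simple.
\end{enumerate}
In each case we show that $|H|\le q^m$, contradicting Lemma~\ref{lem:E}.

In case~(1), $H$ normalises a proper $F$-stable connected reductive subgroup
$\bX$ of maximal rank. Indeed, if $M$ is parabolic, then $H$ lies in a Levi
complement by Schur--Zassenhaus. Let $W_\bX$ be the Weyl group of $\bX$. Put
$\gamma=q+1$ if $p=2$, and $\gamma=q^2/2$ if $p$ is odd. A $d$-dimensional torus
has at most $\gamma^d$ rational points. By Lemma~\ref{lem:ind}, the simple
components of $\bX$, which are simply laced, contribute to $r(\bX^F)$ the
following factors:
\begin{itemize}
\item $q^2-1$ for $A_1(q)$ with $q\in\{3,5,7,11\}$;
\item $q^j+1$ for $A_1(q^j)$ with $p=2$;
\item $21$, $27$, $81$ for $A_2(2)$, $\tw2A_2(2)$, $\tw2A_3(2)$.
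\end{itemize}
Hence $r(\bX^F)\le\gamma^l|W_\bX|_{p'}$. Since $|N_\bG(\bX):\bX|$ divides
$|W:W_\bX|$, we obtain $|H|\le\gamma^l|W|_{p'}$. For $p=2$ this bound is
$405(q+1)^6$, $2835(q+1)^7$, $42525(q+1)^8$. For odd $p$ it is at most
$810q^{12}$, $22680q^{14}$, $2721600q^{16}$. Each of these is less than $q^m$.

In case~(2) we even have $|M|<q^m$. In case~(3), Lemma~\ref{lem:ind} leaves only
$A_2G_2$ with $q=2$, and $A_1A_1$ and $A_1$ with $q\le11$. Then
$|H|=r(M)\le2\cdot120^2<2^{20}$.

In case~(4) let $T$ be the socle of $M$, which has $(I_p)$. If $T$ is of Lie type
in characteristic~$p$, then it occurs in Table~\ref{tab:main}, by minimality. So
either $|H|\le r(\Aut(T))\le320$, or $p=2$ and $T=\PSL_2(2^j)$. In the latter case
$G$ has a semisimple element of order $2^j+1$, whence
$|H|\le j(2^j+1)\le(q+1)^{2l}<q^m$.

Otherwise $T$ is in the finite list of non-generic subgroups of $\bG$ found by
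Liebeck and Seitz \cite{LS99}, reproduced with one addition in
\cite[Thm~0]{Lit}. All groups in that list satisfy $|\Aut(T)|_{p'}<p^m$, except
for $Fi_{22}$ and $\Omega_7(3)$ with $l=6$ and $p=2$. (The next largest value for
$l=6$, $p=2$ is $|\fS_{12}|_{2'}=467775$.) By Proposition~\ref{prop:MR}(c), the
two exceptions do not have $(I_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:all}]
The groups in Table~\ref{tab:main} have $(I_p)$ by Proposition~\ref{prop:MR}(a).
By the same result and Theorems~\ref{thm:odd}, \ref{thm:SL2}, \ref{thm:Sp2}
and~\ref{thm:exc}, a minimal counter-example to the converse does not exist. The
corollary follows from this together with \cite[Thm~1]{MR} and \cite{Mu}.
\end{proof}

\end{document}
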